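\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title[Unbounded multiplicity of semiclassical states]{The nonlinear fractional relativistic Schr\"odinger equation: topology of the potential and unbounded multiplicity of semiclassical states}
\author{Claude}
\date{Autonomous unpublished manuscript}

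\begin{document}

\begin{abstract}
We count the positive solutions of
$$(-\Delta+m^{2})^{s}u+V(\e x)u=f(u)\quad\mbox{in }\R^{N}$$
as $\e\to0$, where $s\in(0,1]$, $m>0$, $V$ has a potential well and $f$ is a general subcritical nonlinearity. Ljusternik-Schnirelman theory bounds their number from below by the category of the set $M$ of minima of $V$, which does not depend on $\e$. We prove that there are at least $c(\e|\log\e|)^{-1}$ positive solutions as soon as $M$ has nontrivial mod $2$ cohomology in some positive degree. We also prove that there are at least $c(\e|\log\e|)^{-2/3}$ of them as soon as some regular sublevel set of $V$ in a connected well is not acyclic mod $2$. Hence their number can stay bounded only if the well is homologically trivial at every regular level. No symmetry is assumed, and no uniqueness or nondegeneracy is required for the limiting equation.
\end{abstract}
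\maketitle

\section{Introduction}
This paper is about the number of solutions of the semiclassical problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
(-\Delta+m^{2})^{s}u+V(\e x)u=f(u)&\mbox{ in }\R^{N},\\
u\in H^{s}(\R^{N}),\quad u>0&\mbox{ in }\R^{N},
\end{array}
\right.
\end{equation}
where $\e>0$ is small, $N\geq1$, $s\in(0,1]$, $m>0$, and $(-\Delta+m^{2})^{s}$ is the Fourier multiplier with symbol $(|\xi|^{2}+m^{2})^{s}$. For $s=1/2$ the solutions describe standing waves with relativistic kinetic energy; see \cite{LL}. For $s=1$ we recover the classical nonlinear Schr\"odinger equation, with potential $m^{2}+V$.

A basic question is how the shape of $V$ determines the number of solutions. The usual answer follows Benci and Cerami \cite{BeC}: if $M$ is the set of minima of $V$ in a well and $M_{\delta}$ is its closed $\delta$-neighborhood, there are at least $cat_{M_{\delta}}(M)$ positive solutions for small $\e$. This was proved for $s=1$ by Cingolani and Lazzo \cite{CL}, for the fractional Laplacian in \cite{FS}, and for \eqref{P} by Ambrosio \cite{A}, whose paper is our starting point. A cup-length estimate for very general $f$ is given in \cite{CJT}. These bounds do not depend on $\e$, and for connected $M$ they are at most $N+1$.

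More is known when the ground state of the limiting equation is unique and nondegenerate, so that a finite dimensional reduction applies. For $s=1$ and each \emph{fixed} $k$, solutions with $k$ peaks were found by Dancer, Lam and Yan \cite{DLY} when $M$ has nontrivial topology, by Kang and Wei \cite{KW} at local maxima of $V$, and by D'Aprile and Ruiz \cite{DR} at saddle points; see \cite{DDW} for the fractional Laplacian. Without nondegeneracy, Byeon and Tanaka \cite{BT} obtained a fixed number of peaks at a local maximum, again for $s=1$. Lower bounds which grow like a power of $1/\e$ were proved by reduction for the singularly perturbed Neumann problem \cite{LNW,AWZ}. For fixed $\e$, a slow decay of $V$ at infinity can produce infinitely many positive solutions \cite{WY,CPS,DWY,MP,HLWW}, but that mechanism is unrelated to the wells of $V$. For $s=1/2$ and pure powers, uniqueness and nondegeneracy of ground states have recently been studied by Lv \cite{Lv}. They are not available for the nonlinearities of \cite{A}.

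Here we show that nontrivial topology of the potential makes the number of solutions grow like a power of $1/\e$, without any such information on the limiting equation. We use the following conditions on $V$, the first two being those of del Pino and Felmer \cite{DF}:
\begin{compactenum}[$(V_1)$]
\item $V$ is continuous and $\inf_{\R^{N}}V>-m^{2s}$;
\item there is a bounded open set $\La$ with $\mu_{0}:=\inf_{\La}V<\min_{\partial\La}V$;
\item $V\in C^{2}(\R^{N})$, and there is $\mu_{1}$ such that $V<\mu_{1}$ in $\La$, while $V=\mu_{1}$ and $\nabla V\neq0$ on $\partial\La$.
\end{compactenum}
We put
$$
M:=\{x\in\La:V(x)=\mu_{0}\},\qquad \La^{t}:=\{x\in\La:V(x)<t\},\qquad \K:=\{x\in\La:\nabla V(x)=0\}.
$$
If $V$ is smooth, $(V_3)$ is no restriction. By Sard's theorem it holds after replacing $\La$ with $\La^{t}$ for a regular value $t>\mu_{0}$, which can be taken arbitrarily close to $\mu_{0}$.

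The function $f:\R\to\R$ is continuous and vanishes on $(-\infty,0]$. With $F(t):=\int_{0}^{t}f$ and $2^{*}_{s}:=2N/(N-2s)$ ($2^{*}_{s}:=\infty$ if $N\leq2s$), we consider the hypotheses
\begin{compactenum}[$(f_1)$]
\item $f(t)=o(t)$ as $t\to0$;
\item $f(t)\leq C(1+t^{p})$ for $t>0$, with $1<p<2^{*}_{s}-1$;
\item $0<\theta F(t)\leq tf(t)$ for $t>0$, with $\theta>2$;
\item $f(t)/t$ is strictly increasing in $(0,\infty)$;
\item $f$ is locally Lipschitz.
\end{compactenum}
We denote by $I_{\e}$ the energy functional of \eqref{P}, and by $d_{\mu}>0$ the least energy of the nontrivial solutions of
\begin{equation}\label{LP}
(-\Delta+m^{2})^{s}u+\mu u=f(u)\quad\mbox{in }\R^{N}.
\end{equation}
Homology and \v{C}ech cohomology have coefficients in $\Z_{2}$. Our first result is the following.

\begin{thm}\label{thm1}
Assume $(V_1)$-$(V_3)$ and $(f_1)$-$(f_5)$, and let $\check H^{j}(M)\neq0$ for some $j\geq1$. For every $\delta>0$ there are $c,\e_{0}>0$ such that, for all $\e\in(0,\e_{0})$ and all integers
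$$1\leq k\leq\frac{c}{\e|\log\e|},$$
problem \eqref{P} has a solution $u=u_{\e,k}$ with $|I_{\e}(u)-kd_{\mu_{0}}|\leq\delta$ and
\begin{equation}\label{decay}
u(x)\leq e^{-c\dist(\e x,\K)/\e}\quad\mbox{whenever }\dist(\e x,\K)\geq\delta.
\end{equation}
\end{thm}

For $\delta<d_{\mu_{0}}/2$ these solutions are distinct. If, for instance, $M$ is a circle, the category gives two solutions, while Theorem \ref{thm1} gives a number of order $1/(\e|\log\e|)$. No regularity of $M$ is needed. For smooth $V$ we can shrink $\La$ and make all the solutions concentrate in any given neighborhood of $M$.

The phenomenon is not tied to the minima of $V$. In the next statement, regular values refer to $V|_{\overline\La}$ and include the numbers below $\mu_{0}$.

\begin{thm}\label{thm2}
Assume $(V_1)$-$(V_3)$ and $(f_1)$-$(f_5)$, and let $H_{j}(\La^{t_{2}},\La^{t_{1}})\neq0$ for some $j\geq1$ and some regular values $t_{1}<t_{2}\leq\mu_{1}$. Then there is $\mu\in(t_{1},t_{2})$ such that the conclusions of Theorem \ref{thm1} hold with $d_{\mu}$ in place of $d_{\mu_{0}}$, for $1\leq k\leq c(\e|\log\e|)^{-2/3}$.
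\end{thm}

\begin{cor}\label{cor1}
Assume $(V_1)$-$(V_3)$ and $(f_1)$-$(f_5)$, with $\La$ connected. For small $\e$, problem \eqref{P} has at least $c(\e|\log\e|)^{-2/3}$ solutions in each of the following cases:
\begin{compactenum}[$(i)$]
\item $\La^{t}$ is not $\Z_{2}$-acyclic for some regular value $t\in(\mu_{0},\mu_{1}]$;
\item $V$ is a Morse function in $\La$ and has more than one critical point there;
\item $N\leq3$, $V$ is smooth, and $cat_{M_{\delta}}(M)\geq2$ for some $\delta>0$.
\end{compactenum}
\end{cor}

Thus, for smooth potentials and connected wells in dimension $N\leq3$, whenever the category predicts more than one solution the true number is unbounded. Some hypothesis of this kind is necessary: for $s=1$, a pure power and the harmonic potential, the positive solution is unique \cite{HO}. To our knowledge the bounds above are new also for $s=1$ and $f(u)=u^{p}$.

For confining potentials we can work with merely continuous data, as in \cite{A}. Let $\omega$ be a concave modulus of continuity of $V$ on $\overline\La$ with $\omega(t)\geq t$. Under $(V_3)$ we take $\omega(t)=Ct$.

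\begin{thm}\label{thm3}
Assume $(V_1)$-$(V_2)$ and $(f_1)$-$(f_4)$, that $V(x)\to\infty$ as $|x|\to\infty$, and that $\check H^{j}(M)\neq0$ for some $j\geq1$. For small $\e$, problem \eqref{P} has at least $c/\omega(\e|\log\e|)$ solutions.
\end{thm}

We do not claim that the exponents are optimal. Also, the integer $k$ measures the energy of $u_{\e,k}$: we do not prove that this solution has exactly $k$ peaks.

We now describe the proofs. The methods of \cite{DLY,KW,DR,BT} work near a sum of $k$ ground states. We do not know how to keep a deformation in such a region when $k$ grows with $1/\e$ and the limiting solutions are not isolated, so we let it move freely. We show instead that the sublevel sets of a penalized functional change homology between the levels $kd_{\mu}-\delta$ and $kd_{\mu}+\delta$, with $\delta$ independent of $k$. There are four steps.

First, every positive combination of $k$ translates of a ground state has limiting energy at most $kd_{\mu}$. This extends an inequality of Bahri and Coron \cite{BC} (see also \cite{BL}) to general $f$.

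Second, we consider the functions with $k$ separated bumps, each lying on the Nehari manifold. Constraints of this type appear in \cite{CPS}, and local centers of mass in \cite{BT}. We prove that such functions form a closed set below the level $kd_{\mu}+\delta$, uniformly in $k$.

Third, we prove that the two families link. We combine Dold's description of the homology of symmetric products \cite{Dold} with the sum-of-norms clustering map from statistics \cite{HJBV}, which turns near collisions into exact ones with a controlled error.

Finally, a balance of forces in the spirit of \cite{Wang,CDS} shows that \emph{every} critical point of the penalized functional with energy at most $c/(\e|\log\e|)$ solves \eqref{P}.

Section 2 contains the preliminary estimates, and Section 3 deals with the penalization. Critical values of the penalized functional are constructed in Section 4, and the theorems are proved in Section 5. Appendix A contains the topological lemmas.

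\section{Preliminaries}
\subsection{Notations and functional setting}
We write $|u|_{t}$ for the norm of $L^{t}(\R^{N})$ and $u^{+}:=\max\{u,0\}$. We set
$$A:=(-\Delta+m^{2})^{s},\qquad q:=p+1,\qquad \nu:=m^{2s}+\inf V>0,\qquad V_{\e}(x):=V(\e x).$$
Constants $C,c$ never depend on $\e$ or $k$. For $s<1$ we have (see \cite{FF,LL})
\begin{equation}\label{form}
\langle Au,v\rangle=m^{2s}\int uv+\frac12\iint(u(x)-u(y))(v(x)-v(y))\varrho(x-y)\,dxdy,
\end{equation}
where $\varrho(z)$ is a positive multiple of $|z|^{-\frac{N+2s}{2}}K_{\frac{N+2s}{2}}(m|z|)$ and $K_{\frac{N+2s}{2}}$ is the Macdonald function. The kernel $\varrho$ is radially decreasing, and
\begin{equation}\label{kernel}
0<\varrho(z)\leq C|z|^{-N-2s}e^{-m|z|/2},\qquad |z||\nabla\varrho(z)|\leq C(1+|z|)\varrho(z).
\end{equation}
For a continuous function $W\geq\inf V$ let $\|u\|_{W}^{2}:=\langle Au,u\rangle+\int Wu^{2}$. We write $\|u\|_{\e}$ if $W=V_{\e}$, $\|u\|_{\mu}$ if $W\equiv\mu$, and $\|u\|$ if $W\equiv\inf V$. The last norm is equivalent to that of $H^{s}(\R^{N})$, and $\nu|u|_{2}^{2}\leq\|u\|^{2}\leq\|u\|_{W}^{2}$. Our energy space is $H_{\e}:=\{u\in H^{s}(\R^{N}):\|u\|_{\e}<\infty\}$, and $I_{\e}(u)=\frac12\|u\|_{\e}^{2}-\int F(u)$.

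If $\phi$ is bounded and Lipschitz, then $\|\phi u\|\leq C(|\phi|_{\infty}+|\nabla\phi|_{\infty})\|u\|$ and
\begin{equation}\label{IMS}
\Gamma(\phi,u):=\langle A(\phi u),\phi u\rangle-\langle Au,\phi^{2}u\rangle=\frac12\iint(\phi(x)-\phi(y))^{2}u(x)u(y)\varrho(x-y)\,dxdy.
\end{equation}
For $s=1$ the right hand side is replaced by $\int|\nabla\phi|^{2}u^{2}$. In both cases $|\Gamma(\phi,u)|\leq C|\nabla\phi|_{\infty}^{2}|u|_{2}^{2}$. If $\phi>0$ and $|\nabla\log\phi|\leq\sigma$, then
$$(\phi(x)-\phi(y))^{2}\leq\sigma^{2}|x-y|^{2}e^{\sigma|x-y|}\phi(x)\phi(y).$$
By \eqref{kernel} we can therefore fix $\sigma\in(0,m/8)$ such that
\begin{equation}\label{logIMS}
\Gamma(\phi,|u|)\leq\frac{\nu}{32}|\phi u|_{2}^{2}\qquad\mbox{whenever }|\nabla\log\phi|\leq\sigma.
\end{equation}

Let $h(t):=f(t)/t$ for $t>0$, $h(t):=0$ for $t\leq0$, and $\Phi(t):=\frac12tf(t)-F(t)$. By $(f_4)$, $\Phi$ is strictly increasing in $(0,\infty)$, and for every $\tau>0$
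\begin{equation}\label{Legendre}
\tfrac12h(\tau)t^{2}-F(t)\leq\Phi(\tau)\quad\mbox{for all }t\geq0,\mbox{ with equality only at }t=\tau.
\end{equation}
We detect the bumps of a function through
$$b_{u}(x):=|u^{+}|_{L^{q}(B_{1}(x))}.$$
This function is continuous, vanishes at infinity, and satisfies $|b_{u}-b_{v}|\leq|u-v|_{q}$.

\subsection{Elliptic estimates}
\begin{lem}\label{small}
There is $\kappa>0$ such that, if $b_{u}\leq4\kappa$ on a measurable set $E$, then $\int_{E}h(u)v^{2}\leq\frac14\|v\|^{2}$ for all $v\in H^{s}(\R^{N})$.
\end{lem}
\begin{proof}
Tile $\R^{N}$ with congruent cubes $Q$ of diameter less than $1$. The Sobolev inequality on each cube gives
\begin{equation}\label{cubes}
\sum_{Q}|v|^{2}_{L^{q}(Q)}\leq C\|v\|^{2}.
\end{equation}
If $Q$ meets $E$, then $\int_{Q}(u^{+})^{q-2}v^{2}\leq(4\kappa)^{q-2}|v|^{2}_{L^{q}(Q)}$. Since $h(t)\leq\nu/8+C(t^{+})^{q-2}$, it suffices to take $\kappa$ small.
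\end{proof}

\begin{lem}\label{Agmon}
Let $W\geq\inf V$ be continuous and $E\subset\R^{N}$ closed. Let $g(x,t)$ be continuous, with $0\leq g(x,t)\leq f(t)$ everywhere and $g(x,t)\leq\nu t^{+}/8$ for $x\notin E$. If $u\neq0$ is a weak solution of $Au+Wu=g(x,u)$ with $\|u\|_{W}<\infty$, then $u$ is bounded, continuous and positive. The compact set $\B:=\{x\in E:b_{u}(x)\geq\kappa\}$ is not empty, and
\begin{equation}\label{agmon}
\|e^{\sigma\dist(\cdot,\B)}u\|\leq2\|u\|_{W},\qquad u(x)\leq C(1+\|u\|_{W})^{C}e^{-\sigma'\dist(x,\B)},
\end{equation}
where $C,\sigma'>0$ do not depend on $W,E,g,u$.
\end{lem}
\begin{proof}
Testing with $\min\{u,0\}$ gives $u\geq0$. By Lemma \ref{small},
$$\int_{\R^{N}\setminus\B}g(x,u)u\,\phi^{2}\leq\tfrac38\|\phi u\|^{2}$$
for every bounded Lipschitz $\phi$. The choice $\phi=1$ shows that $\B\neq\emptyset$. Now take $\phi:=\exp(\sigma\min\{\dist(\cdot,\B),n\})$ and test with $\phi^{2}u$. By \eqref{IMS} and \eqref{logIMS},
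$$
\|\phi u\|_{W}^{2}\leq\left(\tfrac1{32}+\tfrac38\right)\|\phi u\|^{2}+\int_{\B}g(x,u)u\leq\tfrac12\|\phi u\|_{W}^{2}+\|u\|_{W}^{2}.
$$
The first estimate follows as $n\to\infty$.

The kernel $\mathcal G$ of $A^{-1}$ is a positive Bessel kernel, and $e^{m|z|/2}\mathcal G\in L^{t}(\R^{N})$ if $t\geq1$ and $1-1/t<2s/N$. Since $Au\leq C(u+u^{p})$, we have $u\leq C\mathcal G*(u+u^{p})$. As $(p-1)/q<2s/N$, finitely many applications of Young's inequality, starting from $L^{q}$, give $|u|_{\infty}\leq C(1+\|u\|)^{C}$. Hence $u\leq C(1+\|u\|)^{C}\mathcal G*u$.

Fix an admissible $t\in(1,2]$, let $t'$ be its conjugate exponent, and put $\sigma':=2\sigma/t'$. By interpolation,
$$|e^{\sigma'\dist(\cdot,\B)}u|_{t'}\leq|e^{\sigma\dist(\cdot,\B)}u|_{2}^{2/t'}|u|_{\infty}^{1-2/t'}.$$
The second estimate now follows from H\"older's inequality. Continuity and positivity are consequences of local regularity and of the weak Harnack inequality; see \cite{FF} for $s<1$.
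\end{proof}

\subsection{The autonomous problem}
Fix $\mu\geq\inf V$, and let
$$
L_{\mu}(v):=\tfrac12\|v\|_{\mu}^{2}-\int F(v),\qquad n(v):=\|v\|_{\mu}^{2}-\int f(v)v,\qquad\M_{\mu}:=\{v\neq0:n(v)=0\}.
$$
If $v^{+}\neq0$, exactly one positive multiple of $v$ lies on $\M_{\mu}$. It maximizes $L_{\mu}$ on the ray through $v$ and depends continuously on $v$; see \cite{SW}. On $\M_{\mu}$ we have
$$L_{\mu}(v)=\int\Phi(v)\geq\left(\tfrac12-\tfrac1\theta\right)\|v\|_{\mu}^{2},$$
and $\max b_{v}>4\kappa$ by Lemma \ref{small}.

\begin{lem}\label{ground}
We have $d_{\mu}=\inf_{\M_{\mu}}L_{\mu}$, and this value is attained by a positive, continuous, radially nonincreasing solution $U$ of \eqref{LP} with $e^{\sigma|x|}U\in H^{s}(\R^{N})$. Moreover there are $\delta_{1},D>0$ such that, if $v\in\M_{\mu}$, $L_{\mu}(v)\leq d_{\mu}+\delta_{1}$ and $z$ is a maximum point of $b_{v}$, then $b_{v}<\kappa/2$ outside $B_{D}(z)$.
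\end{lem}
\begin{proof}
Let $d$ be the infimum and $(v_{i})$ a minimizing sequence, translated so that $b_{v_{i}}$ is maximal at the origin. Along a subsequence $v_{i}\rightharpoonup v$, with $v^{+}\neq0$. By the Brezis-Lieb lemma,
$$n(v)+n(v_{i}-v)\to0,\qquad\int\Phi(v)+\int\Phi(v_{i}-v)\to d.$$
If $w\neq0$ and $n(w)\leq0$, then $\tau w\in\M_{\mu}$ for some $\tau\leq1$. So $\int\Phi(w)\geq d$, with strict inequality if $n(w)<0$. Applied to $w=v_{i}-v$ this excludes $n(v)>0$, because $\int\Phi(v)>0$. Applied to $w=v$ it then gives $n(v)=0$ and $\int\Phi(v_{i}-v)\to0$. By $(f_3)$ we get $\int f(v_{i}-v)(v_{i}-v)\to0$, so $v_{i}\to v$ strongly.

This compactness gives the last assertion, by contradiction, and the existence of a minimizer. Minimizers solve \eqref{LP} by \cite{SW}. Schwarz symmetrization does not increase $\|\cdot\|_{\mu}$, so a minimizer $U$ can be chosen radially nonincreasing. Its other properties follow from Lemma \ref{Agmon}.
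\end{proof}

\section{The penalization argument}
We use a smooth version of the truncation of \cite{DF}. Let $\tilde f(t):=\min\{f(t),\nu t^{+}/8\}$, with primitive $\tilde F$. Then $\tilde f=f$ on $(-\infty,a]$ for some $a>0$. Under $(V_3)$ we put $\chi:=\chi_{0}(V)$ in $\La$ and $\chi:=0$ elsewhere. Here $\chi_{0}:\R\to[0,1]$ is smooth and nonincreasing, vanishes near $\mu_{1}$, and equals $1$ up to a level so close to $\mu_{1}$ that $\chi=1$ near $\K$. In the setting of Theorem \ref{thm3} we put $\chi\equiv1$. Define
$$
g(x,t):=\chi(x)f(t)+(1-\chi(x))\tilde f(t),\qquad G(x,t):=\int_{0}^{t}g(x,\tau)\,d\tau,
$$
$$
J_{\e}(u):=\frac12\|u\|_{\e}^{2}-\int G(\e x,u)\,dx.
$$
Then $J_{\e}\in C^{1}(H_{\e},\R)$, and for $t>0$ the quotient $g(x,t)/t$ is nondecreasing and at most $h(t)$. From $(f_3)$ and $2\tilde F(t)\leq t\tilde f(t)\leq\nu t^{2}/8$ we obtain
\begin{equation}\label{AR}
J_{\e}(u)-\frac1\theta\langle J_{\e}'(u),u\rangle\geq\frac78\left(\frac12-\frac1\theta\right)\|u\|_{\e}^{2}.
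\end{equation}

\begin{lem}\label{PS}
$J_{\e}$ satisfies the Palais-Smale condition.
\end{lem}
\begin{proof}
A Palais-Smale sequence $(u_{i})$ is bounded by \eqref{AR}. It suffices to prove that it is relatively compact in $L^{2}\cap L^{q}$. This is clear if $V\to\infty$. Otherwise let $\phi_{R}$ vanish on $B_{R}\supset\La/\e$ and equal $1$ outside $B_{2R}$, with $|\nabla\phi_{R}|\leq2/R$. Testing with $\phi_{R}^{2}u_{i}$ gives $\frac78\|\phi_{R}u_{i}\|_{\e}^{2}\leq CR^{-2}+o(1)$. The local compactness of the Sobolev embedding does the rest.
\end{proof}

The next lemma removes the penalization for all critical points in a large range of energies. Nothing is assumed on their shape.

\begin{lem}\label{force}
Assume $(V_3)$ and $(f_5)$. For every $\delta>0$ there are $c_{0},\e_{0}>0$ with the following property. If $\e<\e_{0}$ and $u\neq0$ is a critical point of $J_{\e}$ with $J_{\e}(u)\leq c_{0}/(\e|\log\e|)$, then $u$ solves \eqref{P}, $I_{\e}(u)=J_{\e}(u)$, and \eqref{decay} holds with a constant $c>0$ independent of $u$ and $\e$.
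\end{lem}
\begin{proof}
We may assume that $c_{0}\leq1$ and that $\chi=1$ on the $\delta$-neighborhood $\K_{\delta}$ of $\K$. Choose $\rho>0$ with $|\nabla V|\geq2\rho$ on $\overline\La\setminus\K_{\delta/2}$. By \eqref{AR},
\begin{equation}\label{normbound}
\|u\|_{\e}^{2}\leq\frac{Cc_{0}}{\e|\log\e|}.
\end{equation}
Let $\B$ be the set given by Lemma \ref{Agmon} with $E=\e^{-1}\supp\chi$. It is enough to prove that $\e\B\subset\K_{\delta/2}$. Indeed, \eqref{agmon} and \eqref{normbound} then yield \eqref{decay}, and in particular $u<a$ wherever $\chi(\e x)<1$.

Suppose that $x_{0}\in\B$ and $|\nabla V(\e x_{0})|\geq2\rho$. Let $\mathbf e$ be the unit vector in the direction of $\nabla V(\e x_{0})$. Put $R:=C_{1}|\log\e|$, with $C_{1}$ to be chosen, and let $\mathcal O$ be the component of $\{\dist(\cdot,\B)<R\}$ which contains $x_{0}$. By \eqref{cubes}, $\B$ is covered by at most $C\|u\|^{2}$ balls of radius $2$. Hence
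$$\operatorname{diam}(\e\mathcal O)\leq C\e R\|u\|^{2}\leq CC_{1}c_{0}.$$
Once $C_{1}$ is fixed, we take $c_{0}$ so small that
\begin{equation}\label{sign}
\partial_{\mathbf e}V\geq\rho,\quad\mbox{and consequently}\quad\partial_{\mathbf e}\chi\leq0,\quad\mbox{on }\e\mathcal O.
\end{equation}
Choose $\psi\in C^{\infty}_{c}(\mathcal O)$ with $0\leq\psi\leq1$ and $|\nabla\psi|\leq1$, such that $\psi=1$ at the points of $\mathcal O$ within distance $R/3$ of $\B$. Set $Z:=\psi\mathbf e$.

Since $u$ is bounded and $V,\chi,f$ are locally Lipschitz, the usual local bootstrap gives $u\in H^{1+2s}_{loc}$. So we can test the equation with $Z\cdot\nabla u$. Integrating by parts, we find
\begin{equation}\label{balance}
\begin{split}
&\e\int\psi\left[\tfrac12(\partial_{\mathbf e}V)(\e x)u^{2}-(\partial_{\mathbf e}\chi)(\e x)\bigl(F(u)-\tilde F(u)\bigr)\right]\\
&\qquad=\langle Au,Z\cdot\nabla u\rangle+\int\partial_{\mathbf e}\psi\left[G(\e x,u)-\tfrac12V_{\e}u^{2}\right].
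\end{split}
\end{equation}

We claim that the right hand side is at most $Ce^{-cR}\|u\|_{\e}^{2}$. Let $\vartheta$ be a Lipschitz cut-off which vanishes where $\dist(\cdot,\B)\leq R/8$ and equals $1$ where $\dist(\cdot,\B)\geq R/4$. By \eqref{agmon}, $\|\vartheta u\|\leq Ce^{-\sigma R/8}\|u\|_{\e}$, which is less than $1$ if $C_{1}$ is large. As $\vartheta=1$ on $\supp\nabla\psi$, this controls the last integral in \eqref{balance}. For $s=1$ it also controls $\langle Au,Z\cdot\nabla u\rangle$, which after an integration by parts is an integral over $\supp\nabla\psi$ of a quadratic form in $(u,\nabla u)$.

For $s<1$, formula \eqref{form} gives
$$
\langle Au,Z\cdot\nabla u\rangle=-\frac{m^{2s}}{2}\int u^{2}\dive Z-\frac14\iint(u(x)-u(y))^{2}\mathcal E(x,y)\,dxdy,
$$
where
$$\mathcal E(x,y):=(\dive Z(x)+\dive Z(y))\varrho(x-y)+(Z(x)-Z(y))\cdot\nabla\varrho(x-y).$$
By \eqref{kernel}, $|\mathcal E|\leq C(1+|x-y|)\varrho(x-y)$. Moreover $\mathcal E=0$ unless the segment $[x,y]$ meets $\supp\nabla\psi$. Therefore the region $|x-y|\leq R/12$ contributes at most $CR\|\vartheta u\|^{2}$, and its complement at most $Ce^{-cR}|u|_{2}^{2}$. The claim follows.

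By \eqref{sign} and $F\geq\tilde F$, the left hand side of \eqref{balance} is at least $\frac12\e\rho\int_{B_{1}(x_{0})}u^{2}$. Now $b_{u}(x_{0})\geq\kappa$, while $|u|_{\infty}\leq\e^{-C}$ by \eqref{agmon} and \eqref{normbound}. So $\int_{B_{1}(x_{0})}u^{2}\geq\e^{C}$, with $C$ independent of $C_{1}$. We have obtained $\rho\e^{C}\leq\e^{cC_{1}}$, which is false for large $C_{1}$ and small $\e$.
\end{proof}

\section{A multiplicity result for the penalized problem}
In this section we only use $(V_1)$-$(V_2)$ and $(f_1)$-$(f_4)$. Fix $\mu\geq\mu_{0}$ and $\delta_{0}>0$ with $\mu+2\delta_{0}<\min_{\partial\La}V$. Put
$$d:=d_{\mu},\qquad\Omega:=\La^{\mu+\delta_{0}},\qquad\ell:=C_{*}|\log\e|,\qquad r:=10\e\ell,$$
where the large constant $C_{*}$ is fixed in the proofs below. We assume, as we may, that $\chi=1$ on $\Omega$. By $N_{t}(E)$ we mean the closed $t$-neighborhood of a set $E$.

\begin{prop}\label{main}
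For every sufficiently small $\delta>0$ there are $c_{1},\e_{0}>0$ with the following property. Let $\e<\e_{0}$, $\eta\in[0,\delta_{0}]$ and $k\geq1$ satisfy
\begin{equation}\label{range}
k(\eta+\omega(r))\leq c_{1}.
\end{equation}
Suppose that there are compact polyhedral pairs $(X,Y)\subset(X',Y')$ in $\R^{N}$ such that
\begin{compactenum}[$(a)$]
\item $X\subset\La^{\mu+\e}$ and $Y\subset\La^{\mu-\delta_{0}}$;
\item $X'\supset N_{kr}(\Omega)$ and $Y'\supset N_{kr}(\La^{\mu-\eta})$;
\item $H_{j}(X,Y)\to H_{j}(X',Y')$ is not zero, for some $j\geq1$.
\end{compactenum}
Then $J_{\e}$ has a critical value in $[kd-\delta,kd+\delta]$.
\end{prop}

The constants are chosen in the order $C_{*}$, $\delta$, $c_{1}$, $\e_{0}$. We take $c_{1}\leq1$, so that $k\leq1/\e$. We write $E_{\pm}:=kd\pm\delta$ and $W_{\pm}:=\{J_{\e}\leq E_{\pm}\}$.

For $E\subset\R^{N}$, let $\CC(E)$ be the space of subsets of $E$ with $k$ elements. Let $\hat\CC(E)$ be the space of weighted configurations $\{(p_{i},t_{i})\}_{i=1}^{k}$, where the $p_{i}\in E$ are distinct and $t_{i}>0$. Through the coordinates $\log t_{i}$, $\hat\CC(E)$ is a vector bundle of rank $k$ over $\CC(E)$. We identify $\CC(E)$ with the zero section, where all $t_{i}=1$. An important role is played by the compact set
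\begin{equation}\label{Sigma}
\Sigma:=\left\{\{p_{i}\}\in\CC(\overline\Omega):V(p_{i})\geq\mu-\eta\mbox{ for all }i,\ |p_{i}-p_{l}|\geq r\mbox{ for }i\neq l\right\}.
\end{equation}

\subsection{Sums of ground states}
Let $U$ be given by Lemma \ref{ground}. Let $\tilde U$ be the product of $U$ with a radially nonincreasing Lipschitz cut-off which equals $1$ on $B_{\ell/8}$ and is supported in $B_{\ell/4}$. Then $\|\tilde U-U\|\leq Ce^{-\sigma\ell/8}$, and $\tau_{\e}\tilde U\in\M_{\mu}$ for some $\tau_{\e}\to1$. Define
$$
\gamma:\hat\CC(X)\to H_{\e},\qquad\gamma(\{(p_{i},t_{i})\}):=\sum_{i=1}^{k}t_{i}\tau_{\e}\tilde U(\cdot-p_{i}/\e).
$$

\begin{lem}\label{upper}
The map $\gamma$ takes values in $W_{+}$. The set $\mathcal T:=\{P\in\hat\CC(X):J_{\e}(\gamma(P))\geq E_{-}\}$ is a compact subset of $\hat\CC(X\setminus Y)$.
\end{lem}
\begin{proof}
Let $v=\sum_{i=1}^{n}t_{i}\tilde U(\cdot-z_{i})$, with $n\leq k$, $t_{i}\geq0$ and $\e z_{i}\in X$ not necessarily distinct. On the support of $v$ we have $\chi(\e x)=1$ and $V_{\e}\leq\mu+2\omega(r)$. If $J_{\e}(v)\geq0$ and $T:=\max t_{i}$, then
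$$\int F(T\tilde U)\leq\int F(v)\leq\tfrac12\|v\|_{\e}^{2}\leq Ck^{2}T^{2},$$
so $(f_3)$ gives
\begin{equation}\label{T}
T\leq\e^{-C},
\end{equation}
with $C$ independent of $C_{*}$.

To bound $J_{\e}(v)$ from above we may assume that $v\neq0$ maximizes $J_{\e}$ on its ray. Then \eqref{T} holds, and $|v|_{2}^{2}\leq CJ_{\e}(v)$ by \eqref{AR}. Put
$$U_{i}:=U(\cdot-z_{i}),\qquad w:=\sum t_{i}U_{i},\qquad S:=\max_{i}U_{i}.$$
The norms of $v$ and $w$ are at most $\e^{-C}$, and $\|v-w\|\leq\e^{-C}e^{-\sigma\ell/8}$. So we can fix $C_{*}$ such that $|L_{\mu}(v)-L_{\mu}(w)|+|v^{2}-w^{2}|_{1}\leq\e$. The equation for $U$ and $(f_4)$ give
$$\|w\|_{\mu}^{2}=\int w\sum_{i}t_{i}h(U_{i})U_{i}\leq\int h(S)w^{2}.$$
Hence, by \eqref{Legendre},
\begin{equation}\label{BCineq}
L_{\mu}(w)\leq\int\left[\tfrac12h(S)w^{2}-F(w)\right]\leq\int\Phi(S)\leq\sum_{i}\int\Phi(U_{i})=nd.
\end{equation}
It follows that $J_{\e}(v)\leq nd+\e+C\omega(r)J_{\e}(v)$, and \eqref{range} yields
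\begin{equation}\label{up1}
J_{\e}(v)\leq nd+Cc_{1}\leq nd+\delta.
\end{equation}

Suppose in addition that $\e z_{1}\in Y$. On $B_{1}(z_{1})$ we have $V_{\e}\leq\mu-\delta_{0}/2$, and $S$ takes values in the compact interval $[\min_{\overline B_{1}}U,\max U]\subset(0,\infty)$. By \eqref{Legendre} and compactness there is $\delta_{2}>0$, independent of $\delta$, such that on this ball
$$\tfrac12h(S)t^{2}-F(t)-\tfrac14\delta_{0}t^{2}\leq\Phi(S)-\delta_{2}/|B_{1}|\qquad\mbox{for all }t\geq0.$$
Using this inequality with $t=w$ in \eqref{BCineq}, we improve \eqref{up1} to
\begin{equation}\label{up2}
J_{\e}(v)\leq nd-\delta_{2}+\delta.
\end{equation}

Take $2\delta<\min\{d,\delta_{2}\}$. The first assertion is \eqref{up1}. By \eqref{T}, every sequence in $\mathcal T$ has a subsequence whose points and weights converge, and the limiting sum has energy at least $E_{-}$. By \eqref{up1} with $n=k-1$, no limiting weight is zero and no two limiting points coincide. By \eqref{up2}, none of the points lies in $Y$.
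\end{proof}

\subsection{Functions with $k$ bumps}
Let $D$ be as in Lemma \ref{ground}. Denote by $\U$ the set of all $u\in H_{\e}$ for which there are $z_{1},\dots,z_{k}$ with
\begin{equation}\label{defU}
|z_{i}-z_{l}|>5\ell\ \ (i\neq l),\qquad b_{u}(z_{i})>\kappa,\qquad b_{u}<\kappa\ \mbox{ outside }\bigcup_{i}B_{D}(z_{i}).
\end{equation}
This set is open. For $u\in\U$, the set $\{b_{u}>\kappa\}$ splits into $k$ pieces of diameter at most $2D$, more than $4\ell$ apart. The splitting does not depend on the choice of the $z_{i}$. Let $x_{i}=x_{i}(u)$ be the center of mass of the density $(b_{u}-\kappa)^{+}$ on the $i$-th piece.

Put $\lambda:=\frac\pi2(e^{\sigma\ell/2}-1)^{-1}$ and
$$
\beta(x):=\min\left\{\frac\pi2,\ \lambda\left(e^{\sigma(\min_{i}|x-x_{i}|-\ell/2)^{+}}-1\right)\right\},\qquad\zeta:=\cos\beta,\qquad\hat\zeta:=\sin\beta.
$$
Then $\zeta=\sum_{i}\zeta_{i}$, where $\zeta_{i}$ is a translate of a fixed function, equals $1$ on $B_{\ell/2}(x_{i})$ and vanishes outside $B_{\ell}(x_{i})$. Let $t_{i}(u)>0$ be defined by $\zeta_{i}u/t_{i}(u)\in\M_{\mu}$. We obtain a continuous map
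$$
\Pi:\U\to\hat\CC(\R^{N}),\qquad\Pi(u):=\{(\e x_{i}(u),t_{i}(u))\},
$$
and we set
$$\ZZ:=\{u\in\U\cap W_{+}:\Pi(u)\in\Sigma\}.$$

\begin{lem}\label{dual}
The set $\ZZ$ is closed in $H_{\e}$ and disjoint from $W_{-}$, and $\Pi(\ZZ)\subset\CC(\Omega)$.
\end{lem}
\begin{proof}
Let $u\in\ZZ$. Since $\zeta^{2}+\hat\zeta^{2}=1$, formula \eqref{IMS} gives
$$\|u\|_{\e}^{2}=\|\zeta u\|_{\e}^{2}+\|\hat\zeta u\|_{\e}^{2}-\Gamma(\zeta,u)-\Gamma(\hat\zeta,u).$$
We have $|\nabla\log(\beta+\lambda)|\leq\sigma$ and $\beta\leq\frac\pi2\hat\zeta$. So \eqref{logIMS} implies
$$
\Gamma(\zeta,u)+\Gamma(\hat\zeta,u)\leq\Gamma(\beta+\lambda,|u|)\leq\tfrac14\|\hat\zeta u\|_{\e}^{2}+C\lambda^{2}|u|_{2}^{2}.
$$
On the support of $\hat\zeta$ we have $b_{u}<\kappa$. By the monotonicity of $h$ and Lemma \ref{small},
$$
\int\left[G(\e x,u)-G(\e x,\zeta u)\right]\leq\frac12\int h(u)(\hat\zeta u)^{2}\leq\frac18\|\hat\zeta u\|_{\e}^{2}.
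$$
The supports of the $\zeta_{i}$ are more than $\ell$ apart. By \eqref{form} and \eqref{kernel}, the sum of all the cross terms $\langle A(\zeta_{i}u),\zeta_{l}u\rangle$, $i\neq l$, is bounded by $Ce^{-c\ell}|u|_{2}^{2}$. For large $C_{*}$ we conclude that
\begin{equation}\label{split}
J_{\e}(u)\geq\sum_{i}J_{\e}(\zeta_{i}u)+\frac14\|\hat\zeta u\|_{\e}^{2}-\e|u|_{2}^{2}.
\end{equation}

Because $\Pi(u)\in\Sigma$, each $\zeta_{i}u$ lies on $\M_{\mu}$. Hence $L_{\mu}(\zeta_{i}u)\geq d$ and $|\zeta_{i}u|_{2}^{2}\leq CL_{\mu}(\zeta_{i}u)$. On the support of $\zeta_{i}$ we also have
$$V_{\e}-\mu\geq(V(\e x_{i})-\mu)^{+}-\eta-\omega(r).$$
Recall that $G\leq F$ and $|u|_{2}^{2}=\sum|\zeta_{i}u|_{2}^{2}+|\hat\zeta u|_{2}^{2}$. Then \eqref{split} becomes
$$J_{\e}(u)\geq\bigl(1-C(\eta+\omega(r))\bigr)(kd+\mathcal R),$$
where
$$
\mathcal R:=\sum_{i}\bigl(L_{\mu}(\zeta_{i}u)-d\bigr)+\frac14\|\hat\zeta u\|_{\e}^{2}+\frac12\sum_{i}(V(\e x_{i})-\mu)^{+}|\zeta_{i}u|_{2}^{2}
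$$
is a sum of nonnegative terms. If $c_{1}$ is small, \eqref{range} and $J_{\e}(u)\leq E_{+}$ give
$$J_{\e}(u)>E_{-}\qquad\mbox{and}\qquad\mathcal R\leq2\delta.$$
The point is that the last bound does not depend on $k$.

Take $2\delta\leq\delta_{1}$. Then the $\zeta_{i}u$ are bounded in $H^{s}(\R^{N})$ and $|\zeta_{i}u|_{q}>4\kappa$, so $|\zeta_{i}u|_{2}\geq c$ by interpolation. For small $\delta$ we deduce that $V(\e x_{i})<\mu+\delta_{0}$, that is $\e x_{i}\in\Omega$. We also deduce that $|\hat\zeta u|_{q}\leq\kappa/4$, whence
$$\max_{i}b_{\zeta_{i}u}\leq b_{u}\leq\max_{i}b_{\zeta_{i}u}+\kappa/4.$$
Let $z_{i}$ be a maximum point of $b_{\zeta_{i}u}$. Since $|z_{i}-x_{i}|\leq\ell+1$ and $|x_{i}-x_{l}|\geq10\ell$, these points are more than $5\ell$ apart. We have $b_{u}(z_{i})>4\kappa$, and by Lemma \ref{ground}, $b_{u}<3\kappa/4$ outside $\bigcup B_{D}(z_{i})$. Therefore \eqref{defU} holds for every $v\in H_{\e}$ with $|v-u|_{q}<\kappa/4$.

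This shows that the closure of $\ZZ$ is contained in $\U$. Since $\Pi$ is continuous and $\Sigma$ is compact, $\ZZ$ is closed.
\end{proof}

\begin{lem}\label{identity}
We have $\gamma^{-1}(\ZZ)=\Sigma\cap\CC(X)$. In a neighborhood of this set, $\gamma$ takes values in $\U$ and $\Pi\circ\gamma$ is the identity.
\end{lem}
\begin{proof}
Lemma \ref{ground} applies to $\tau_{\e}\tilde U$, with $z=0$. Hence $\gamma(P)\in\U$ if the points $z_{i}:=p_{i}/\e$ of $P$ are more than $6\ell$ apart and all its weights lie in $(\frac12,\frac32)$.

Next, let $P$ be any configuration with $u:=\gamma(P)\in\U$ and with the $z_{i}$ more than $6\ell$ apart. The $k$ pieces of $\{b_{u}>\kappa\}$ then correspond to the $k$ summands of $u$. By radial symmetry $x_{i}(u)=z_{i}$, so $\zeta_{i}u=t_{i}\tau_{\e}\tilde U(\cdot-z_{i})$ and $\Pi(u)=P$. With Lemma \ref{upper}, this proves the second assertion and the inclusion $\Sigma\cap\CC(X)\subset\gamma^{-1}(\ZZ)$.

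Conversely, let $u=\gamma(P)\in\ZZ$. The $k$ centers $x_{l}(u)$ are at least $10\ell$ apart, and each lies within $\ell/2$ of one of the $k$ points $z_{i}$. So the $z_{i}$ are at least $9\ell$ apart, and $P=\Pi(u)\in\Sigma$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Lemma \ref{top2} provides a class $\alpha\in H_{jk}(SP^{k}X,\Delta(X,Y))$ whose image in
$$H_{jk}(SP^{k}\Omega,SP^{k}\Omega\setminus\Sigma)\cong H_{jk}(\CC(\Omega),\CC(\Omega)\setminus\Sigma)$$
is not zero; the notation is explained in Appendix A. By Lemma \ref{upper}, $\mathcal T$ is contained in a closed disc bundle $\hat\Sigma_{0}$ over a compact set $\Sigma_{0}\subset\CC(X\setminus Y)$. By Lemmas \ref{dual} and \ref{identity}, $\Sigma\cap\CC(X)\subset\Sigma_{0}$.

The class $\alpha$ determines, by excision, a class in $H_{jk}(\CC(X),\CC(X)\setminus\Sigma_{0})$. The Thom isomorphism turns it into a class
$$\hat\alpha\in H_{jk+k}(\hat\CC(X),\hat\CC(X)\setminus\hat\Sigma_{0}).$$
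By naturality, the image $\hat\alpha'$ of $\hat\alpha$ in $H_{jk+k}(\hat\CC(\Omega),\hat\CC(\Omega)\setminus\Sigma)$ is not zero. Note that $\gamma$ maps the pair $(\hat\CC(X),\hat\CC(X)\setminus\hat\Sigma_{0})$ into $(W_{+},W_{-})$.

Let $\U':=\{u\in\U\cap W_{+}:\Pi(u)\in\hat\CC(\Omega)\}$. By Lemma \ref{dual}, this is an open neighborhood in $W_{+}$ of the closed set $\ZZ$, and we have homomorphisms
$$
H_{*}(W_{+},W_{-})\to H_{*}(W_{+},W_{+}\setminus\ZZ)\cong H_{*}(\U',\U'\setminus\ZZ)\xrightarrow{\ \Pi_{*}\ }H_{*}(\hat\CC(\Omega),\hat\CC(\Omega)\setminus\Sigma).
$$
By Lemma \ref{identity} and excision, their composition sends $\gamma_{*}\hat\alpha$ to $\hat\alpha'$. Hence $H_{jk+k}(W_{+},W_{-})\neq0$. If $J_{\e}$ had no critical value in $[E_{-},E_{+}]$, then Lemma \ref{PS} and the deformation lemma would make this group vanish. \qed

\section{The proofs of the main results}
\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
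We may assume that $\delta$ is small. The sets $\La^{\mu_{0}+t}$, $t>0$, form a basis of neighborhoods of $M$. By the continuity of \v{C}ech cohomology, for some small $\delta_{0}>0$ there is a class in $H^{j}(\La^{\mu_{0}+2\delta_{0}})$ with nonzero restriction to $M$. Its restriction to $\La^{\mu_{0}+\e}$ is then nonzero too. So there is a compact polyhedron $X\subset\La^{\mu_{0}+\e}$ such that $H_{j}(X)\to H_{j}(\La^{\mu_{0}+2\delta_{0}})$ is not zero.

Let $X'\subset\La^{\mu_{0}+2\delta_{0}}$ be a fixed compact polyhedral neighborhood of $\overline\Omega$. Take $\mu=\mu_{0}$, $\eta=0$ and $Y=Y'=\emptyset$. Since $\omega$ is concave and $\omega(t)\geq t$, conditions \eqref{range} and $(a)$-$(c)$ hold for
$$k\leq c/\omega(\e|\log\e|)$$
when $c$ is small. For each such $k$, Proposition \ref{main} gives a critical point of $J_{\e}$ with energy within $\delta$ of $kd_{\mu_{0}}$.

In the setting of Theorem \ref{thm3} we have $J_{\e}=I_{\e}$, and these critical points are positive by Lemma \ref{Agmon}. In the setting of Theorem \ref{thm1} we have $\omega(t)=Ct$, and after decreasing $c$ we conclude by Lemma \ref{force}.
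\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $0\neq\xi\in H_{j}(\La^{t_{2}},\La^{t_{1}})$. Let $\mu$ be the infimum of those $t\in[t_{1},t_{2}]$ for which $\xi$ comes from $H_{j}(\La^{t},\La^{t_{1}})$. Clearly $\mu\geq\mu_{0}$. We have $\mu>t_{1}$ because $t_{1}$ is regular, and $\mu<t_{2}$ because chains have compact support. By the exact sequence of a triple,
\begin{equation}\label{persist}
\xi\mbox{ has nonzero image in }H_{j}(\La^{t_{2}},\La^{t})\mbox{ for every }t\in[t_{1},\mu).
\end{equation}
Choose $\delta_{0}>0$ with $t_{1}\leq\mu-\delta_{0}$ and $\mu+2\delta_{0}<t_{2}$. Let $(X,Y)\subset(\La^{\mu+\e},\La^{t_{1}})$ be a compact polyhedral pair carrying a class which maps to $\xi$. Let $X'\subset\La^{\mu+2\delta_{0}}$ be a fixed compact polyhedral neighborhood of $\overline\Omega$.

Put $T_{\tau}(x):=x-\tau\nabla V(x)$. Since $V\in C^{2}$, there is $\tau_{0}>0$ such that
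$$V(T_{\tau}x)\leq V(x)-\tfrac\tau2|\nabla V(x)|^{2}\qquad\mbox{for }x\in\La,\ 0\leq\tau\leq\tau_{0}.$$
In particular $T_{\tau}$ preserves every $\La^{t}$. If $x,y\in\La$ and $|x-y|\leq2kr$, then Taylor's formula at $x$ gives
$$
V(T_{\tau_{0}}x)\leq V(y)+2kr|\nabla V(x)|-\tfrac{\tau_{0}}2|\nabla V(x)|^{2}+C(kr)^{2}\leq V(y)+C_{2}(kr)^{2}.
$$
Set $\eta:=2C_{2}(kr)^{2}$. For $k\leq c(\e|\log\e|)^{-2/3}$ we have $kr\to0$ and
$$k(\eta+\omega(r))\leq C(k^{3}r^{2}+kr),$$
so \eqref{range} holds if $c$ and $\e$ are small.

Choose a compact polyhedron $Y'$ between $N_{kr}(\La^{\mu-\eta})$ and $N_{2kr}(\La^{\mu-\eta})$. For small $\e$ we have $(X,Y)\subset(X',Y')$, and $(a)$ and $(b)$ hold. The map $T_{\tau_{0}}$ sends $(X',Y')$ into $(\La^{t_{2}},\La^{\mu-\eta/2})$, and on $(X,Y)$ it is homotopic to the inclusion. So $(c)$ follows from \eqref{persist}. Proposition \ref{main} and Lemma \ref{force} complete the proof.
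\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We check the hypothesis of Theorem \ref{thm2}.

$(i)$ If $H_{j}(\La^{t})\neq0$ for some $j\geq1$, take $t_{2}=t$ and $t_{1}<\mu_{0}$. Otherwise $\La^{t}$ is disconnected. Then $H_{1}(\La,\La^{t})\neq0$, and we take $t_{1}=t$, $t_{2}=\mu_{1}$.

$(ii)$ If all the critical points were minima, $\La$ would be disconnected. So one of them has index $j\geq1$, and we take $t_{1},t_{2}$ just below and just above its level.

$(iii)$ For $N\leq3$, a compact $\Z_{2}$-acyclic smooth domain in $\R^{N}$ is a ball. By Sard's theorem there is a regular value $t$ with $M\subset\La^{t}\subset M_{\delta}$. If $(i)$ failed, $M$ would be contractible in $M_{\delta}$.
\end{proof}

\section*{Appendix A: Symmetric products}
\setcounter{section}{1}\setcounter{lem}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}
For $X\subset\R^{N}$, let $SP^{k}X$ be the quotient of $X^{k}$ by the permutations of the factors. It contains $\CC(X)$ as an open subset. For $Y\subset X$, let $\Delta(X,Y)\subset SP^{k}X$ consist of the $k$-tuples which have a repeated point or a point in $Y$. The first lemma is an application of the method of Dold \cite{Dold}.

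\begin{lem}\label{top1}
Let $(X,Y)\subset(X',Y')$ be compact polyhedral pairs such that $H_{j}(X,Y)\to H_{j}(X',Y')$ is not zero, with $j\geq1$. Then, for every $k\geq1$, the map
$$H_{jk}(SP^{k}X,\Delta(X,Y))\to H_{jk}(SP^{k}X',\Delta(X',Y'))$$
is not zero.
\end{lem}
\begin{proof}
Triangulate the four sets simultaneously, order the vertices, and regard them as simplicial sets. Consider the simplicial vector space $E:=\Z_{2}X_{\bullet}/\Z_{2}Y_{\bullet}$, whose homology is $H_{*}(X,Y)$, and define $E'$ in the same way.

Geometric realization commutes with finite products and with quotients. So $SP^{k}X$ is the realization of the simplicial set whose $n$-simplices are the unordered $k$-tuples of $n$-simplices of $X$, and $\Delta(X,Y)$ is a subcomplex. The $n$-simplices outside it are the subsets of $X_{n}\setminus Y_{n}$ with $k$ elements. These form a basis of the exterior power $\bigwedge^{k}E_{n}$, compatibly with the face maps. Hence
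$$\textstyle H_{*}(SP^{k}X,\Delta(X,Y))=H_{*}(\bigwedge^{k}E),$$
naturally in the pair.

Let $E^{0}$ be the simplicial vector space of the pair $(Q,\partial Q)$, where $Q$ is the standard $j$-simplex. Its normalized chain complex is $\Z_{2}$, placed in degree $j$. Since we work over a field, the hypothesis and the Dold-Kan correspondence give simplicial linear maps $E^{0}\to E$ and $E'\to E^{0}$ such that the composition $E^{0}\to E\to E'\to E^{0}$ is the identity. Applying $\bigwedge^{k}$, we see that the identity of $H_{jk}(\bigwedge^{k}E^{0})$ factors through the map in the statement.

Finally, $H_{jk}(\bigwedge^{k}E^{0})=H_{jk}(SP^{k}Q,\Delta(Q,\partial Q))$ is the top locally finite homology group of the $jk$-manifold $\CC(\R^{j})$. This manifold is not empty because $j\geq1$, so the group contains a nonzero fundamental class mod $2$.
\end{proof}

\begin{lem}\label{top2}
Under the hypotheses of Proposition \ref{main}, and with $\Sigma$ given by \eqref{Sigma}, the map
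$$H_{jk}(SP^{k}X,\Delta(X,Y))\to H_{jk}(SP^{k}\Omega,SP^{k}\Omega\setminus\Sigma)$$
induced by inclusion is not zero.
\end{lem}
\begin{proof}
For $x=(x_{1},\dots,x_{k})\in(\R^{N})^{k}$, let $y=\Psi(x)$ be the unique minimizer of
$$\frac12\sum_{i}|y_{i}-x_{i}|^{2}+r\sum_{i<l}|y_{i}-y_{l}|.$$
As the proximal map of a symmetric convex function, $\Psi$ is continuous and commutes with permutations. The optimality conditions read
$$x_{i}-y_{i}=r\sum_{l\neq i}w_{il},$$
where $w_{il}=-w_{li}$ is a subgradient of the Euclidean norm at $y_{i}-y_{l}$. In particular $|x_{i}-y_{i}|\leq kr$.

If $y_{1}\neq y_{2}$, then $w_{12}=(y_{1}-y_{2})/|y_{1}-y_{2}|$, and the monotonicity of the subdifferential gives
$$
(x_{1}-x_{2})\cdot w_{12}=|y_{1}-y_{2}|+2r+r\sum_{l\geq3}(w_{1l}-w_{2l})\cdot w_{12}>2r.
$$
Thus $|x_{i}-x_{l}|\leq2r$ implies $y_{i}=y_{l}$.

A $k$-tuple in $SP^{k}\Omega\setminus\Sigma$ has two points closer than $r$, or a point in $\La^{\mu-\eta}$. By $(b)$, $\Psi$ therefore induces a map of pairs
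$$(SP^{k}\Omega,SP^{k}\Omega\setminus\Sigma)\to(SP^{k}X',\Delta(X',Y')).$$
On $(SP^{k}X,\Delta(X,Y))$ this map is homotopic to the inclusion, through $(1-t)x+t\Psi(x)$. Indeed, along this homotopy coincident points remain coincident, and points of $Y\subset\La^{\mu-\eta}$ remain in $Y'$. Hence the nonzero map of Lemma \ref{top1} factors through the map in the statement.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} V. Ambrosio, \emph{The nonlinear fractional relativistic Schr\"odinger equation: existence, multiplicity, decay and concentration results}, arXiv:2003.06155.
\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, \emph{An optimal bound on the number of interior spike solutions for the Lin-Ni-Takagi problem}, J. Funct. Anal. 265 (2013).
\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988).
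\bibitem{BL} A. Bahri, P.-L. Lions, \emph{On the existence of a positive solution of semilinear elliptic equations in unbounded domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).
\bibitem{BeC} V. Benci, G. Cerami, \emph{The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems}, Arch. Rational Mech. Anal. 114 (1991).
\bibitem{BT} J. Byeon, K. Tanaka, \emph{Semiclassical standing waves with clustering peaks for nonlinear Schr\"odinger equations}, Mem. Amer. Math. Soc. 229 (2014).
\bibitem{CDS} G. Cerami, G. Devillanova, S. Solimini, \emph{Infinitely many bound states for some nonlinear scalar field equations}, Calc. Var. Partial Differential Equations 23 (2005).
\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013).
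\bibitem{CJT} S. Cingolani, L. Jeanjean, K. Tanaka, \emph{Multiplicity of positive solutions of nonlinear Schr\"odinger equations concentrating at a potential well}, Calc. Var. Partial Differential Equations 53 (2015).
\bibitem{CL} S. Cingolani, M. Lazzo, \emph{Multiple semiclassical standing waves for a class of nonlinear Schr\"odinger equations}, Topol. Methods Nonlinear Anal. 10 (1997).
\bibitem{DLY} E. N. Dancer, K. Y. Lam, S. Yan, \emph{The effect of the graph topology on the existence of multipeak solutions for nonlinear Schr\"odinger equations}, Abstr. Appl. Anal. 3 (1998).
\bibitem{DR} T. D'Aprile, D. Ruiz, \emph{Positive and sign-changing clusters around saddle points of the potential for nonlinear elliptic problems}, Math. Z. 268 (2011).
\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei, \emph{Concentrating standing waves for the fractional nonlinear Schr\"odinger equation}, J. Differential Equations 256 (2014).
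\bibitem{DF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem{DWY} M. del Pino, J. Wei, W. Yao, \emph{Infinitely many positive solutions of nonlinear Schr\"odinger equations with non-symmetric potentials}, arXiv:1309.7196.
\bibitem{Dold} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).
\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation properties for relativistic Schr\"odinger operators with a singular potential}, Discrete Contin. Dyn. Syst. 35 (2015).
\bibitem{FS} G. M. Figueiredo, G. Siciliano, \emph{A multiplicity result via Ljusternick-Schnirelmann category and Morse theory for a fractional Schr\"odinger equation in $\R^{N}$}, NoDEA Nonlinear Differential Equations Appl. 23 (2016).
\bibitem{HLWW} R. He, X. Liu, Q. Wang, Y. Wu, \emph{Infinitely many nonradial positive solutions for two-coupled nonlinear Schr\"odinger equations in $\R^{N}$ without symmetry}, arXiv:2611.07359.
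\bibitem{HO} M. Hirose, M. Ohta, \emph{Structure of positive radial solutions to scalar field equations with harmonic potential}, J. Differential Equations 178 (2002).
\bibitem{HJBV} T. D. Hocking, A. Joulin, F. Bach, J.-P. Vert, \emph{Clusterpath: an algorithm for clustering using convex fusion penalties}, Proc. 28th International Conference on Machine Learning, 2011.
\bibitem{KW} X. Kang, J. Wei, \emph{On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations}, Adv. Differential Equations 5 (2000).
\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, \emph{On the number of interior peak solutions for a singularly perturbed Neumann problem}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{Lv} Z. Lv, \emph{Uniqueness of positive radial ground states for the massive pseudo-relativistic nonlinear Schr\"odinger equation}, arXiv:2609.35030.
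\bibitem{MP} R. Molle, D. Passaseo, \emph{Infinitely many positive solutions of nonlinear Schr\"odinger equations}, arXiv:1912.12254.
\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in Handbook of Nonconvex Analysis and Applications, International Press, 2010.
\bibitem{Wang} X. Wang, \emph{On concentration of positive bound states of nonlinear Schr\"odinger equations}, Comm. Math. Phys. 153 (1993).
\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^{N}$}, arXiv:0804.4031.
\end{thebibliography}

\end{document}
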